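\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.2cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\B{\mathbb B}
\newcommand\Id{\mathrm{Id}}

\title{Complete complex hypersurfaces in the ball with prescribed topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Complete complex submanifold, Yang problem, Runge domain, holomorphic automorphism}
\subjclass[2020]{32H02, 32E20, 32M17}

\begin{document}

\begin{abstract}
We prove that every connected closed complex submanifold of $\C^n$ of positive dimension and codimension is diffeomorphic to a complete closed complex submanifold of the unit ball, passing through any given closed discrete set. In particular, the ball contains complete closed complex hypersurfaces diffeomorphic to $\R^{2n-2}$. We also show that no bounded holomorphic function on the ball has all its level sets complete.
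\end{abstract}

\maketitle

\section{Introduction}

In 1977 Yang \cite{Y} asked whether $\C^n$ contains bounded complex submanifolds that are \emph{complete}, meaning that every divergent path in them has infinite Euclidean length. Globevnik \cite{G1,G2} constructed complete closed complex hypersurfaces in the unit ball $\B\subset\C^n$, and then in every pseudoconvex domain. His method says nothing about their topology, and this raised the problem of which manifolds occur (see \cite[\S4.1]{A3}).

For curves every topological type does \cite{AG,AF2}. For hypersurfaces of higher dimension, the best result we know is due to Alarc\'on, Globevnik, and L\'opez \cite{AGL}: every closed hypersurface $M\subset\C^n$ contains a pseudoconvex Runge domain which embeds completely and properly in $\B$. When $n\ge3$, a Runge domain may have infinitely generated homology even if $M$ is a hyperplane. We are not aware of any earlier complete closed hypersurface of finite topological type in these dimensions. We show that the domain can be given exactly the topology of $M$. The following is a special case of our main result, Theorem \ref{th:main}.

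\begin{theorem}\label{th:intro}
Let $M\subset\C^n$ be a connected closed complex submanifold of dimension $d$, where $1\le d<n$. Let $\Omega\subset\C^n$ be a pseudoconvex Runge domain with $\pi_i(\Omega)=0$ for $1\le i<d$, and let $\Lambda\subset\Omega$ be closed and discrete. Then there are a pseudoconvex Runge domain $D\subset M$, diffeomorphic to $M$, and a complete proper holomorphic embedding $D\hookrightarrow\Omega$ whose image contains $\Lambda$.
\end{theorem}

Every convex domain $\Omega$ is allowed, and $M$ may have infinite topology. Thus $\B$ contains complete closed hypersurfaces diffeomorphic to $\R^{2n-2}$, to $(\C^*)^{n-1}$, and to any other smooth connected affine hypersurface. Euclidean spaces even occur as the generic fibres of a submersion.

\begin{corollary}\label{co:intro}
For $1\le q<n$ there is a holomorphic submersion $f\colon\B\to\C^q$ with complete fibres such that $f^{-1}(c)$ is diffeomorphic to $\R^{2n-2q}$ for all $c$ in a dense $G_\delta$ subset of $\C^q$. This subset may be chosen to contain any given countable set.
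\end{corollary}

Submersions with complete fibres were constructed by Alarc\'on \cite{A2}, and foliations of $\B$ by complete discs by Alarc\'on and Forstneri\v c \cite{AF1}. It was asked in \cite[Problem 3]{A3} whether a holomorphic function on $\B$ with complete level sets can be bounded. A short argument, independent of our construction, shows that it cannot.

\begin{theorem}\label{th:bounded}
Let $f$ be a nonconstant bounded holomorphic function on $\B\subset\C^n$, $n\ge2$. For every $c\in f(\B)$ outside a set of Hausdorff dimension zero, $f^{-1}(c)$ contains a divergent path of finite length.
\end{theorem}

We do not control the complex structure of $D$ in Theorem \ref{th:intro}; by Liouville's theorem it must in general differ from that of $M$. In high codimension, Drinovec Drnov\v sek \cite{DD} embedded every strictly pseudoconvex domain completely and properly in a ball. Globevnik \cite[Question 13.2]{G1} asked whether the ball of $\C^{n-1}$ embeds in this way in $\B$. Our theorem answers this up to diffeomorphism, but not up to biholomorphism.

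The scheme of the proof comes from Alarc\'on's construction of curves in pseudoconvex Runge domains \cite{A1}. One gives up the complex structure, builds the required topology by placing thin handles in the target away from a polynomially convex set, and uses automorphisms to hit the given points. In higher dimension, the part of a submanifold lying in a compact piece of $\Omega$ has unwanted cycles, and we use the handles to cancel them at the next step. The handles are attached along totally real discs of dimension less than $n$. This is what allows us to pull them into $\Omega$ by automorphisms of $\C^n$, building on work of Forstneri\v c, L\o w, Wold, and Arosio \cite{FL,LW,AW}. Completeness is obtained by avoiding labyrinths, as in \cite{AGL,A2}.

\subsubsection*{Outline of the paper}
Section \ref{sec:prelim} lists the results we quote. Section \ref{sec:statement} states the main theorem and derives Theorem \ref{th:intro} and Corollary \ref{co:intro}. The main theorem is proved in Section \ref{sec:proof}, and Theorem \ref{th:bounded} in Section \ref{sec:bounded}.

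\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge2$, and \emph{automorphism} means holomorphic automorphism of $\C^n$. The polynomial hull of a compact set $Y$ is $\widehat Y$. A \emph{diffeotopy} is a smooth path of diffeomorphisms starting at the identity. On a pseudoconvex Runge domain $\Omega$ we fix a smooth strictly plurisubharmonic Morse exhaustion $\varrho$. Its sublevel sets $\{\varrho\le a\}$ are polynomially convex.

\subsection*{Polynomial convexity}
Let $L\subset\C^n$ be compact and polynomially convex.
\begin{itemize}
\item[(P1)] (Local maximum principle \cite{St,Sl}.) If $Y$ is compact and $T$ is relatively open in $\widehat Y\setminus Y$, then a function plurisubharmonic near $\overline T$ attains its maximum over $\overline T$ on $\overline T\setminus T$.
\item[(P2)] If $N\subset\C^n$ is a closed complex submanifold and $A\subset N$ is a compact $\mathcal O(N)$-convex set containing $L\cap N$, then $L\cup A$ is polynomially convex \cite[Lemma 6.5]{F99}.
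\item[(P3)] The set $\C^n\setminus L$ is $(n-1)$-connected \cite{F94}.
\item[(P4)] A totally real embedding $f\colon\Delta\to\C^n$ of a compact smooth manifold of dimension less than $n$, possibly with boundary, can be approximated in any $\mathcal C^k$ norm by embeddings $f'$ such that $f'=f$ on $f^{-1}(L)$ and $L\cup f'(\Delta)$ is polynomially convex \cite[Theorem 1.4]{AW}.
\end{itemize}

\subsection*{Automorphisms}
\begin{itemize}
\item[(A1)] Let $F_s$, $s\in[0,1]$, be a smooth isotopy of injective holomorphic maps near a compact set $Y$, with $F_0=\Id$ and every $F_s(Y)$ polynomially convex. Then $F_1$ is a uniform limit on $Y$ of automorphisms \cite{FR}, \cite[\S4.12]{F}.
\item[(A2)] Any bijection between finite subsets of $\C^n\setminus L$ is realized by automorphisms arbitrarily close to the identity on $L$ \cite[Proposition 4.15.3]{F}.
\item[(A3)] Fix a finite set and a ball containing it. Any sufficiently small displacement of the set is undone by an automorphism whose distance from the identity on the ball is at most a constant times the size of the displacement. This is due to Globevnik; see \cite[Lemma 4.3]{A1}.
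\item[(A4)] Let $a<b$ be regular values of $\varrho$. There is a compact set $\Gamma\subset\{a<\varrho<b\}$ such that every path in $\Omega\setminus\Gamma$ from $\{\varrho\le a\}$ to $\{\varrho\ge b\}$ has length greater than $1$. Moreover, $\Gamma$ can be mapped into any nonempty open subset of $\C^n\setminus\{\varrho\le a\}$ by automorphisms arbitrarily close to the identity on $\{\varrho\le a\}$.
\end{itemize}
The set $\Gamma$ in (A4) is a labyrinth of Charpentier and Kosi\'nski \cite{CK}; for the ball see \cite{AGL}. Its components are holomorphically contractible and $\{\varrho\le a\}\cup\Gamma$ is polynomially convex, so the last assertion follows from the Anders\'en--Lempert theorem. By (A3), the automorphisms in (A2) and (A4) can be chosen to fix finitely many given points of the set on which they approximate the identity.

\subsection*{Totally real discs}
We call $(K,\Delta)$ an \emph{admissible pair} if $K\subset\C^n$ is compact, $\Delta$ is a smooth closed totally real disc with boundary in $K$, and both $K$ and $K\cup\Delta$ are polynomially convex. A point counts as a disc with empty boundary.
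\begin{itemize}
\item[(T1)] (Mergelyan approximation \cite{HW,FL}, \cite[\S3.8]{F}.) Let $(K,\Delta)$ be admissible. Let $v\colon\Delta\to\C^n$ be smooth, and let $J$ be a smooth field of complex linear maps $\C^n\to\C^n$ along $\Delta$ extending $dv$. Assume that $v$ and $J$ vanish near $K$. Then there are polynomial maps $w_\nu$ such that $w_\nu\to0$ uniformly on a neighborhood of $K$, $w_\nu\to v$ in $\mathcal C^3(\Delta)$, and $dw_\nu\to J$ uniformly on $\Delta$.
\item[(T2)] (Gromov's h-principle \cite[\S2.4.5]{Gr}, \cite[\S19.4]{EM}.) Let $g_t\colon\Delta\to\C^n$ be a smooth isotopy of embeddings of a disc of dimension less than $n$, with $g_0$ totally real, which is stationary near a closed set $C\subset\Delta$. Then it can be uniformly approximated by isotopies of totally real embeddings which start at $g_0$ and are stationary on $C$.
\item[(T3)] (Eliashberg's handlebodies \cite{E}, \cite[Chapters 8 and 10]{CE}.) Let $\varphi$ be a strictly plurisubharmonic Morse exhaustion of a Stein manifold $N$, with exactly one critical point between the regular levels $a<b$. Its stable disc $\Delta\subset\{a\le\varphi<b\}$, for the metric $dd^c\varphi$, is totally real and has its boundary in $\{\varphi=a\}$. For every neighborhood $O$ of $\{\varphi\le a\}\cup\Delta$ there are a strictly plurisubharmonic Morse exhaustion $\varphi'$ and an interval $[a',b']$ of its regular values such that
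\[
\{\varphi\le a\}\cup\Delta\subset\{\varphi'\le a'\}\subset O,\qquad \{\varphi'\le b'\}=\{\varphi\le b\},
\]
and $\varphi'$ is an increasing reparametrization of $\varphi$ on $\{\varphi\ge b\}$. In particular, $\{\varphi\le a\}\cup\Delta$ is $\mathcal O(N)$-convex.
\end{itemize}

\section{Statement of the main result and proof of Theorem \ref{th:intro}}\label{sec:statement}

\begin{theorem}\label{th:main}
Let $1\le d<n$, and let $\Omega$ and $\Lambda$ be as in Theorem \ref{th:intro}. Let $M_1,M_2,\ldots$ be a finite or countable family of pairwise disjoint, connected, closed complex submanifolds of $\C^n$ of dimension $d$. Given a compact set $A_0\subset\C^n$ and a nonconstant entire function $h$, there is a biholomorphic map $G$ from $\Omega$ onto a Runge domain $U\supset A_0$ with the following properties.
\begin{itemize}
\item[\rm(a)] For every $i$, the inclusion $U\cap M_i\hookrightarrow M_i$ is isotopic through smooth embeddings to a diffeomorphism.
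\item[\rm(b)] $G(\Lambda)\subset M_1$.
\item[\rm(c)] The function $h\circ G$ is unbounded on every divergent path of finite length in $\Omega$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:intro}]
Take $M_1=M$ and a nonzero entire function $h$ vanishing on $M$. The domain $D=U\cap M$ is Stein, and it is Runge in $M$ by Cartan's extension theorem. It is diffeomorphic to $M$ by (a). The map $G^{-1}$ embeds it onto the closed submanifold $G^{-1}(M)$ of $\Omega$, which contains $\Lambda$ by (b) and is complete by (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:intro}]
Enlarge the given countable set to a dense set $\{c_1,c_2,\ldots\}$. Let $\pi\colon\C^q\times\C^{n-q}\to\C^q$ be the projection. Apply Theorem \ref{th:main} with $\Omega=\B$, $M_i=\pi^{-1}(c_i)$, and $h=z_1$. The submersion $f=\pi\circ G$ has complete fibres by (c), and $f^{-1}(c)$ is biholomorphic to the slice $U_c=\{w:(c,w)\in U\}$.

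Exhaust $U$ by compact sets $C_m$. Let $O_m$ be the set of those $c$ for which the slice $(C_m)_c$ lies in the interior of a smooth closed $(2n-2q)$-cell in $U_c$. This set is open, and by (a) it contains every $c_i$. For $c\in\bigcap_mO_m$ the manifold $U_c$ is exhausted by smooth cells, so it is diffeomorphic to $\R^{2n-2q}$ by the Brown--Stallings theorem.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Let $N_j$ be the union of the $M_i$ with $i\le j$. Choose a closed ball $L_0\subset\Omega\setminus\Lambda$ and an affine automorphism $G_0$ with $A_0\subset G_0(\mathring L_0)$. Choose $\epsilon_0>0$ so that $A_0\subset G(L_0)$ for every holomorphic map $G$ within $2\epsilon_0$ of $G_0$ on $L_0$.

\begin{lemma}\label{lem:induction}
There are polynomially convex compact sets $L_0\Subset L_1\Subset\cdots$ exhausting $\Omega$, automorphisms $G_j$, compact sets $A_j\subset N_j$ and $\Gamma_j\subset L_j$, and numbers $0<\epsilon_j<\epsilon_{j-1}/2$ such that the following hold for all $j\ge1$.
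\begin{itemize}
\item[\rm(1$_j$)] $|G_j-G_{j-1}|<\epsilon_{j-1}$ on $L_{j-1}$.
\item[\rm(2$_j$)] $G_j(\Lambda\cap L_j)\subset M_1$.
\item[\rm(3$_j$)] Every path in $\Omega\setminus\Gamma_j$ from $L_{j-1}$ to $\Omega\setminus L_j$ has length greater than $1$.
\item[\rm(4$_j$)] Some diffeotopy of $N_j$ fixing $N_j\cap G_{j-1}(L_{j-1})$ carries $N_j\cap j\overline\B$ into $A_j$.
\item[\rm(5$_j$)] If $G\colon\Omega\to\C^n$ is holomorphic and $|G-G_j|\le2\epsilon_j$ on $L_j$, then $G$ is injective on $L_{j-1}$, $A_j\subset G(L_j)$, and $|h\circ G|>j$ on $\Gamma_j$.
\end{itemize}
\end{lemma}

We first deduce the theorem. By (1$_j$), the maps $G_j$ converge on $\Omega$ to a holomorphic map $G$ with $|G-G_j|\le2\epsilon_j$ on $L_j$. By (5$_j$), $G$ is injective. Its image $U$ contains every $A_j$, and it is Runge because $G$ is a limit of automorphisms on a Runge domain \cite{FR}. Property (b) follows from (2$_j$). A divergent path of finite length has a tail of length less than $1$. This tail meets $\Gamma_j$ for all large $j$ by (3$_j$), so (5$_j$) gives (c).

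For (a), write $M=M_i$ and $D=U\cap M$. Every compact subset of $U$ lies in $G_{j-1}(L_{j-1})$ for large $j$. Hence (4$_j$) implies:
\begin{itemize}
\item[$(*)$] for all compact sets $C\subset D$ and $C'\subset M$, some diffeotopy of $M$ fixes $C$ and carries $C'$ into $D$.
\end{itemize}
Put $\theta_0=\Id_M$ and $C_0=\varnothing$. Given a diffeomorphism $\theta_{k-1}$ of $M$ and a compact set $C_{k-1}\subset D$, let $\eta_t$ be the diffeotopy given by $(*)$ for $C=C_{k-1}$ and $C'=\theta_{k-1}^{-1}(M\cap k\overline\B)$. Then $\theta_k=\theta_{k-1}\circ\eta_1^{-1}$ agrees with $\theta_{k-1}$ on $C_{k-1}$, and $\theta_k^{-1}(M\cap k\overline\B)\subset D$. Choose a compact neighborhood $C_k\subset D$ of this last set and of $C_{k-1}$, in such a way that the $C_k$ exhaust $D$.

The maps $\theta_k$ stabilize on compact subsets of $D$, and their limit is a diffeomorphism $D\to M$. The isotopies $\theta_{k-1}\circ\eta_t^{-1}$ are eventually stationary on each compact subset of $D$, so they concatenate to the isotopy required in (a). It remains to prove Lemma \ref{lem:induction}.

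\subsection{Proof of Lemma \ref{lem:induction}}
The topology is controlled by the following lemma, which is proved in the next subsection.

\begin{lemma}\label{lem:engulf}
Let $N\subset\C^n$ be a closed complex submanifold of pure dimension $d$, let $C\subset N$ be compact, and let $L\subset\Omega$ be compact and polynomially convex. There are a compact set $A\subset N$ and an automorphism $\Psi$ such that:
\begin{itemize}
\item[\rm(i)] $\Psi$ is as close as desired to the identity on $L$ and fixes a given finite subset of $L$;
\item[\rm(ii)] $L\cup A$ is polynomially convex and $\Psi(L\cup A)\subset\Omega$;
\item[\rm(iii)] some diffeotopy of $N$ fixing $N\cap L$ carries $C$ into $A$.
\end{itemize}
\end{lemma}

Suppose that the objects with index $j-1$ have been found. Choose a polynomially convex compact neighborhood $L\subset\Omega$ of $L_{j-1}$ with $\Lambda\cap L=\Lambda\cap L_{j-1}$. All automorphisms chosen in the next three steps fix this finite set.

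\smallskip\noindent\emph{Step 1. Restoring the topology.}
Apply Lemma \ref{lem:engulf} to $L$, $N=G_{j-1}^{-1}(N_j)$, and $C=G_{j-1}^{-1}(N_j\cap j\overline\B)$. We obtain a set $A$ and an automorphism $\Psi_1$. The set $A_j=G_{j-1}(A)$ satisfies (4$_j$).

The set $K=\Psi_1(L\cup A)\subset\Omega$ is polynomially convex. Since $\Psi_1(A)$ is nowhere dense, a small correction by (A3) ensures that $K\cap\Lambda=L\cap\Lambda$. Choose regular values $j<a<b$ of $\varrho$ such that $L\cup K\subset\{\varrho<a\}$ and $\Lambda$ misses $\{a\le\varrho\le b\}$. Put $L_j=\{\varrho\le b\}$.

\smallskip\noindent\emph{Step 2. Hitting the new points.}
The submanifold $\Psi_1(G_{j-1}^{-1}(M_1))$ is unbounded. By (A2), an automorphism $\Psi_2$ close to the identity on $K$ takes finitely many of its points to the points of $(\Lambda\cap L_j)\setminus K$. Put
\[
G'=G_{j-1}\circ\Psi_1^{-1}\circ\Psi_2^{-1}.
\]
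If the approximations are close enough, then $G'$ satisfies (1$_j$) and (2$_j$), and $A_j\subset G'(\{\varrho<a\})$.

\smallskip\noindent\emph{Step 3. Inserting a labyrinth.}
Let $\Gamma_j$ be given by (A4), so that (3$_j$) holds. The open set $\{|h\circ G'|>j\}\setminus\{\varrho\le a\}$ is nonempty. Choose an automorphism $\Theta$ which maps $\Gamma_j$ into it, is close to the identity on $\{\varrho\le a\}$, and fixes $\Lambda\cap L_j$. Then $G_j=G'\circ\Theta$ satisfies (1$_j$) and (2$_j$). Moreover, $A_j\subset G_j(\mathring L_j)$ and $|h\circ G_j|>j$ on $\Gamma_j$. Hence (5$_j$) holds for all small $\epsilon_j$. \qed

\subsection{Proof of Lemma \ref{lem:engulf}}
We pull the handles of $N$ into $\Omega$ one at a time, by means of the next lemma.

\begin{lemma}\label{lem:pull}
Let $(K,\Delta)$ be an admissible pair with $K\subset\Omega$ and $\dim_\R\Delta\le d$. There is an automorphism which maps $\Delta$ into $\Omega$, is as close as desired to the identity on $K$, and fixes a given finite subset of $K$.
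\end{lemma}

Since $N\cap L$ is $\mathcal O(N)$-convex, there is a strictly plurisubharmonic Morse exhaustion $\varphi$ of $N$, with distinct critical values, and a regular value $a$ such that
\[
N\cap L\subset\{\varphi<a\},\qquad A:=\{\varphi\le a\}\subset\Omega.
\]
Fix a regular sublevel set $S$ of $\varphi$ containing $A\cup C$ in its interior, and put $\Psi=\Id$. Conditions (i) and (ii) hold, the latter by (P2). We modify $\varphi$, $A$, and $\Psi$, keeping these conditions and keeping $S$ as a sublevel set, so as to reduce the number of critical points in $S\setminus A$.

Let $\Delta$ be the stable disc of the lowest critical point in $S\setminus A$. It is totally real in $N$, so its dimension is at most $d$. By (T3) and (P2), the pair $(L\cup A,\Delta)$ is admissible, and hence so is its image under $\Psi$. Lemma \ref{lem:pull} gives an automorphism $\Psi'$ such that $\Psi'\circ\Psi$ still satisfies (i) and maps $L\cup A\cup\Delta$ into $\Omega$. Apply (T3) with
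\[
O=N\cap(\Psi'\circ\Psi)^{-1}(\Omega)
\]
and with $b$ just above the critical value. Replace $\varphi$, $A$, and $\Psi$ by $\varphi'$, $\{\varphi'\le a'\}$, and $\Psi'\circ\Psi$. Conditions (i) and (ii) persist, and $S\setminus A$ has one critical point fewer.

After finitely many steps no critical point is left in $S\setminus A$. A suitably cut off negative gradient flow of $\varphi$ then carries $S$ into $A$ and fixes the compact set $N\cap L\subset\mathring A$. This gives (iii). \qed

\subsection{Completion of the proof}
It remains to prove Lemma \ref{lem:pull}. We begin with two facts about small deformations, which go back to \cite{FL,LW}. We include proofs of the versions we need.

\begin{lemma}\label{lem:small}
Let $(K,\Delta)$ be an admissible pair and $Y=K\cup\Delta$.
\begin{itemize}
\item[\rm(I)] Let $O$ be an open neighborhood of $K$. Let $H\colon O\cup\Delta\to\C^n$ be holomorphic on $O$ and smooth on $\Delta$. If $H$ is close enough to the identity, uniformly on $O$ and in $\mathcal C^3(\Delta)$, then $H(Y)$ is polynomially convex.
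\item[\rm(II)] Let $v$ and $J$ be as in {\rm(T1)}, with $\|J\|<1$. Assume that, for every $s\in[0,1]$, the map $\Id+sv$ embeds $\Delta$ and sends no point of $\operatorname{supp}v$ to $K$, and that $Y_s=K\cup(\Id+sv)(\Delta)$ is polynomially convex. Then some sequence of automorphisms converges uniformly to $\Id$ on $K$ and to $\Id+v$ on $\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
(I) Choose open sets $K\subset O_1\Subset O_2\Subset O$ and a smooth function $\sigma\ge0$, supported in $O_2$, with $\sigma=1$ on $\overline O_1$. Let $u$ be the squared distance to $H(\Delta)$. Since $\Delta$ is totally real, there are $\tau>0$ and a neighborhood $W$ of $\Delta\setminus O_1$ such that $u-\tau\sigma$ is plurisubharmonic on $W$ for all $H$ close to the identity.

Put $T=\widehat{H(Y)}\setminus H(Y)$. As $H$ tends to the identity, $\widehat{H(Y)}$ enters any given neighborhood of $Y$. We may thus assume that $\overline T\setminus O_1$ lies in $W\cap\{u<\tau\}$ and that $H(K)\subset O_1$. The points of the closure of $T\setminus\overline O_1$ which are not in this set lie in $H(\Delta)$ or on the boundary of $O_1$. There $u-\tau\sigma\le0$. By (P1), $u\le\tau\sigma$ on $T\setminus\overline O_1$, and therefore $T\subset O_2$.

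Let $\psi\ge0$ be a plurisubharmonic function on $\C^n$ with zero set $Y$. The function $\psi\circ(H|_O)^{-1}$ is plurisubharmonic near $\overline O_2$, and there it vanishes exactly on $H(Y)$. By (P1) it vanishes on $T$. Hence $T$ is empty.

(II) Take $w_\nu$ from (T1) and put $F_s=\Id+sw_\nu$. For large $\nu$ and all $s$, the map $F_s$ is injective on $Y$ and has invertible differential there. So these maps are injective on a common neighborhood of $Y$. For $s$ near a given $s_0$ and for large $\nu$, the set $F_s(Y)$ is a perturbation of $Y_{s_0}$ of the kind considered in (I). By compactness of $[0,1]$, all the sets $F_s(Y)$ are polynomially convex when $\nu$ is large. Now apply (A1).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pull}]
Choose regular sublevel sets $L'\Subset L''$ of $\varrho$ with $K\subset\mathring L'$ and with the boundary of $L''$ transverse to $\Delta$. Then $\Delta'=\Delta\setminus\mathring L''$ is a compact manifold of dimension at most $d$, whose boundary lies in that of $L''$.

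\smallskip\noindent\emph{Step 1. A totally real isotopy.}
Since $\Omega$ is $(d-1)$-connected, the inclusion of the boundary of $\Delta'$ extends to a map $\Delta'\to\Omega$. The critical points of $-\varrho$ have index at least $n>d$, so $L''$ is obtained from its boundary by attaching cells of dimension greater than $d$. The extension can therefore be chosen with values in $\Omega\setminus\mathring L''$. By (P3), it is homotopic to the inclusion of $\Delta'$ within $\C^n\setminus\mathring L''$, relative to the boundary.

As $2d+2\le2n$, general position turns this homotopy into a smooth isotopy of embeddings of $\Delta$ which is stationary near $\Delta\cap L''$. By (T2) we obtain an isotopy $f_t$, $t\in[0,1]$, of totally real embeddings such that
\[
f_0=\Id,\qquad f_t=\Id\ \text{on }\Delta\cap L'',\qquad f_t(\Delta')\cap L'=\varnothing,\qquad f_1(\Delta)\subset\Omega.
\]
The sets $K\cup f_t(\Delta)$ need not be polynomially convex. The next two steps repair this.

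\smallskip\noindent\emph{Step 2. Splitting the isotopy into local moves.}
There are $r>0$ and a $\mathcal C^1$ neighborhood $\mathcal V$ of $\{f_t\}_{t\in[0,1]}$, consisting of totally real embeddings, with the following properties. For every closed ball $B$ of radius $r$ centered in $\bigcup_tf_t(\Delta')$:
\begin{itemize}
\item[($\alpha$)] $B\cap L'=\varnothing$, and $L'\cup B$ is polynomially convex;
\item[($\beta$)] $f(\Delta)\cap B$ is polynomially convex for every $f\in\mathcal V$.
\end{itemize}
Property ($\alpha$) follows from Kallin's lemma and compactness. Property ($\beta$) holds because, in suitable linear coordinates, $f(\Delta)\cap B$ lies in a graph over $\R^n$ with small Lipschitz constant. See \cite[\S1.6]{St} for both facts.

Take a smooth partition of unity $\{\chi_i\}$ on $\Delta$ with small supports, and then a fine subdivision $\{t_k\}$ of $[0,1]$. We pass from $f_0$ to $f_1$ by successively adding the maps
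\[
v=\chi_i\,(f_{t_{k+1}}-f_{t_k}),
\]
ordered first by $k$ and then by $i$. Each nontrivial addition is a \emph{move} $f+sv$, $s\in[0,1]$. If the partition and the subdivision are fine enough, every move stays in $\mathcal V$ and keeps the image of $\operatorname{supp}v$ in the interior of one ball $B$ as above. Moreover, $dv\circ(df)^{-1}$ has a complex linear extension of norm less than $1$, with the same support. There are finitely many moves, and these properties survive small $\mathcal C^1$ perturbations of $f$.

\smallskip\noindent\emph{Step 3. Realizing the moves by automorphisms.}
Say that an embedding $f$ of $\Delta$ is \emph{reachable} if $(K,f(\Delta))$ is admissible and some sequence of automorphisms converges uniformly to $\Id$ on $K$ and to $f$ on $\Delta$. The inclusion $f_0$ is reachable. Applying Lemma \ref{lem:small}(II) to the pair $(K,f(\Delta))$ turns a reachable embedding into another one, since the approximating automorphisms can be composed.

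Let $f$ be reachable, and let $v$ and $B$ belong to the next move. By ($\alpha$) and (P4), there is an arbitrarily $\mathcal C^3$-small perturbation $f'$ of $f$, equal to $f$ on $f^{-1}(L'\cup B)$, such that
\[
Z=L'\cup B\cup f'(\Delta)
\]
is polynomially convex. Parts (I) and (II) of Lemma \ref{lem:small}, applied to the segment from $f$ to $f'$, show that $f'$ is reachable.

We claim that $Y_s=K\cup(f'+sv)(\Delta)$ is polynomially convex for all $s\in[0,1]$. We have $Y_s\subset Z\subset Y_s\cup L'\cup B$. Hence $T=\widehat Y_s\setminus Y_s$ lies in the disjoint union $L'\cup B$, and (P1) gives
\[
T\cap L'\subset\widehat{Y_s\cap L'},\qquad T\cap B\subset\widehat{Y_s\cap B}.
\]
The set $Y_s\cap L'=Y_0\cap L'$ is an intersection of polynomially convex sets, and $Y_s\cap B$ is polynomially convex by ($\beta$). So $T$ is empty, as claimed. By Lemma \ref{lem:small}(II), $f'+v$ is reachable.

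Performing all the moves in this way, we obtain a reachable embedding so close to $f_1$ that its image lies in $\Omega$. A final correction by (A3) fixes the given finite set.
\end{proof}

The proof of Theorem \ref{th:main} is now finished.

\section{Proof of Theorem \ref{th:bounded}}\label{sec:bounded}

The set $f(\B)$ is covered by the images of countably many two-dimensional affine slices of $\B$ on which $f$ is nonconstant. We may therefore assume that $n=2$ and $|f|<1$. The letter $C$ denotes absolute constants.

Put $\delta(a)=1-|a|^2$, and let $\phi_a$ be the involution of $\B$ exchanging $0$ and $a$. Then
\begin{equation}\label{eq:depth}
\delta(\phi_a(z))=\delta(a)\,\frac{1-|z|^2}{|1-\langle z,a\rangle|^2}.
\end{equation}
On $\frac34\overline\B$ we have $\delta\circ\phi_a\le16\,\delta(a)$ and $\|d\phi_a\|\le C\sqrt{\delta(a)}$. Also, $\phi_a(\frac12\overline\B)$ contains the Euclidean ball of radius $\delta(a)/C$ about $a$. Hence there is a set $Z_j\subset\B$ of at most $C16^j$ points which meets $\phi_a(\frac12\overline\B)$ whenever $\delta(a)\ge2^{-j}$.

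Let $E$ consist of the countably many critical values of $f$, together with those $c$ for which $\operatorname{dist}(c,f(Z_j))<e^{-j^2}$ for infinitely many $j$. Since $\sum_j16^je^{-\alpha j^2}<\infty$ for every $\alpha>0$, the set $E$ has Hausdorff dimension zero.

Fix $c\in f(\B)\setminus E$. The smooth curve $f^{-1}(c)$ is not compact, so it contains a point $a$ with $\delta(a)$ as small as we wish. Let $j$ be the least integer with $2^{-j}\le\delta(a)$, and put $g=f\circ\phi_a-c$ and $X=g^{-1}(0)$. The negative subharmonic function $\log|g/2|$ is at least $-j^2-\log2$ at some point of $\frac12\overline\B$. The Riesz representation and the Poincar\'e--Lelong formula give
\begin{equation}\label{eq:area}
\operatorname{Area}\bigl(X\cap\tfrac34\B\bigr)\le Cj^2.
\end{equation}

Let $X_0$ be the component of $X\cap\frac12\overline\B$ containing $0$. By the maximum principle there is $z^*\in X_0$ with $|z^*|=\frac12$ and $|1-\langle z^*,a\rangle|\ge1$. By \eqref{eq:depth}, the point $a^*=\phi_a(z^*)$ satisfies $\delta(a^*)\le\frac34\delta(a)$.

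Since $X$ is a minimal surface, its intrinsic discs of radius $\frac1{16}$ centered in $X_0$ have area at least $\pi/256$. By \eqref{eq:area}, a maximal subset of $X_0$ which is $\frac18$-separated in the intrinsic metric of $X$ has at most $Cj^2$ points. The intrinsic discs of radius $\frac18$ about these points cover the connected set $X_0$. Thus $0$ and $z^*$ are joined in $X\cap\frac34\B$ by a path of length at most $Cj^2$. Its image under $\phi_a$ joins $a$ to $a^*$ in $f^{-1}(c)\cap\{\delta\le16\,\delta(a)\}$ and has length at most
\[
Cj^2\sqrt{\delta(a)}\le C\,\delta(a)^{1/4}.
\]
Repeat the argument from $a^*$, and so on. The values of $\delta$ decrease at least geometrically, so the concatenated path is divergent and has finite length. \qed

\end{document}
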